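\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Hyp{{\mathbb H}}
\newcommand\til{\widetilde}
\newcommand\PSL{\operatorname{PSL}_2(\C)}
\newcommand\SL{\operatorname{SL}_2(\C)}
\newcommand\tr{\operatorname{tr}}
\newcommand\hl{\operatorname{hl}}

\title[Simple-stable representations onto lattices]{Simple-stable representations onto closed hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of every closed orientable hyperbolic 3-manifold is the image of simple-stable representations of closed non-orientable surface groups of arbitrarily large genus. Simple-stability is the analogue for surfaces of Minsky's primitive-stability. It follows that every such manifold receives a $\pi_1$-surjective map from a closed surface which kills no essential simple loop. Given $k$, the map can even be chosen to kill no essential loop with at most $k$ self-intersections. Thus two-sidedness cannot be dropped from the Simple Loop Conjecture for any of these manifolds.
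\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A representation of a free group into $\PSL$ is \emph{primitive-stable} if its orbit map sends the axes of all primitive elements to uniform quasigeodesics. Minsky \cite{minsky} introduced this condition. He showed that it defines a domain of discontinuity for $Out(F_n)$ in the character variety which is larger than Schottky space. He also proposed a version for a closed surface, in which simple closed curves take the place of primitive elements, and asked whether anything other than a quasi-Fuchsian representation satisfies it. Representations satisfying this version are now called \emph{simple-stable}.

For a closed non-orientable surface, Lee \cite{lee} proved that the simple-stable characters form a domain of discontinuity for the mapping class group which is strictly larger than the convex-cocompact locus. She did so by finding simple-stable points on the boundary of that locus. It is then natural to ask how far from faithful a simple-stable representation can be. In the setting of free groups, Minsky--Moriah \cite{minsky-moriah} asked whether every lattice is the image of a stable representation, and whether a single lattice can be such an image in arbitrarily large rank; see also Kim--Lecuire--Ohshika \cite{klo}. We answer the closed-surface versions of both questions for torsion-free cocompact lattices.

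\begin{theorem}\label{main}
Let $\Gamma<\PSL$ be a torsion-free cocompact lattice and let $k\ge 0$. There are closed non-orientable surfaces $N$ of arbitrarily large genus, and epimorphisms $\rho:\pi_1(N)\to\Gamma$, such that the closed geodesics of $N$ with at most $k$ self-intersections are mapped to uniform quasigeodesics. In particular $\rho$ is simple-stable.
\end{theorem}

So every closed orientable hyperbolic 3-manifold group appears, as the full image of a representation, inside the domain of discontinuity of infinitely many mapping class groups.

The theorem also has a purely topological consequence. The Simple Loop Conjecture asserts that a two-sided map from a closed surface to a 3-manifold is either $\pi_1$-injective or kills an essential simple loop; see \cite{gabai,hass,rubinstein-wang}. The corresponding statement for arbitrary representations into $\PSL$ is false \cite{cooper-manning,louder,mann}. One-sided counterexamples are classical in particular manifolds, such as lens spaces \cite{bredon-wood,rubinstein}. We obtain them in every closed orientable hyperbolic manifold, and in a strong form.

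\begin{corollary}\label{loops}
Let $M$ be a closed orientable hyperbolic 3-manifold and let $k\ge0$. There are one-sided maps $f:N\to M$, from closed surfaces of arbitrarily large genus, such that $f_*$ is surjective and not injective, and no essential loop with at most $k$ self-intersections is null-homotopic in $M$.
\end{corollary}

Here is the idea of the proof. In \cite{minsky}, stability comes from the fact that a primitive element cannot wind many times around a blocking curve. Similarly, a simple curve cannot wind many times while crossing a M\"obius band. We map a M\"obius band to $M$ so that the two edges of its universal cover touch at infinity, but only at places that are far apart along the band. At those places we attach long strips which run parallel to one another, and whose differences generate $\Gamma$. A simple curve never winds far enough to detect this cancellation.

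It remains to close up the surface without introducing any other cancellation. For this we use the good pants technology of Kahn--Markovic \cite{km} and Liu--Markovic \cite{lm}. The scheme of building a core from long geodesic segments and capping it with good pants is due to Sun \cite{sun}, and non-orientable quasi-Fuchsian surfaces were built from good pants by Liu \cite{liu}. Those constructions are designed to be $\pi_1$-injective; ours is designed to be $\pi_1$-surjective.

Non-orientability is essential to the argument. We do not settle Minsky's question for orientable surfaces, nor his question about the ergodicity of $Out(F_n)$. See Section \ref{sec:questions}.

\section{Background and notation}
\label{sec:background}

Throughout, $\Gamma$ and $k$ are as in Theorem \ref{main}, $M=\Hyp^3/\Gamma$, and $\til\Gamma$ is the preimage of $\Gamma$ in $\SL$. The oriented frame bundle $SO(M)$ is $\til\Gamma\backslash\SL$, so its fundamental group is $\til\Gamma$. We use the stability of quasigeodesics and the local-to-global principle freely; see \cite[Chap. III.H]{bh}.

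\subsection*{Stability}
Let $N$ be a closed hyperbolic surface, let $\rho:\pi_1(N)\to\PSL$ be a representation, and let $f:\til N\to\Hyp^3$ be a $\rho$-equivariant Lipschitz map.

\begin{definition}
The representation $\rho$ is \emph{$k$-stable} if there are constants $K,K'$ such that $f$ restricts to a $(K,K')$-quasigeodesic on every lift of every closed geodesic with at most $k$ self-intersections. It is \emph{simple-stable} if it is $0$-stable.
\end{definition}

Closed geodesics are traversed once, and self-intersections are counted with multiplicity. The definition depends neither on $f$ nor on the metric.

\subsection*{Vectors and curves}
A nonzero $v\in\C^2$ determines a point $[v]\in\hat\C$. For independent $v,w$, the set
$$\alpha(v,w)=\{[v+tw]:0<t<\infty\}$$
is an open circular arc from $[v]$ to $[w]$. Multiplying $w$ by a number of argument $\theta$ turns this arc through the angle $\theta$.

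A point $z\in\hat\C$ together with a tangent direction at $z$ determines a \emph{real} line in $\C^2$. Its nonzero vectors are those $v$ such that $[v]=z$ and such that $\alpha(v,w)$ starts in the given direction whenever $\det(v,w)>0$. This correspondence is $\SL$-equivariant.

Hence a $C^1$ immersed curve $J(u)$ in $\hat\C$ has a continuous \emph{lift} $v(u)\ne0$, with $v(u)$ in the line determined by $J(u)$ and its tangent direction. Suppose $J$ traces an embedded circular arc on $[u,u']$. Then $\det(v(u),v(u'))>0$, and the arc is $\alpha(v(u),v(u'))$. To see this, move the arc into $\R$, where we may take $v=(1,x)$.

Write $v\otimes w$ for the rank one matrix $x\mapsto\det(w,x)v$. Its trace is $\det(w,v)$, its adjugate is $-w\otimes v$, and
$$(v\otimes w)(v'\otimes w')=\det(w,v')\,v\otimes w',\qquad g(v\otimes w)h=gv\otimes h^{-1}w$$
for $g,h\in\SL$.

\begin{lemma}\label{connect}
There is $q>0$ such that, given nonzero $v,w\in\C^2$, for all large $T$ there is $e\in\til\Gamma$ with
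$$e=T\bigl(v\otimes w+O(T^{-q})\bigr).$$
\end{lemma}

\begin{proof}
Choose $g_1,g_2\in\SL$ with $v\otimes w=g_1\operatorname{diag}(1,0)g_2^{-1}$, and let $a_T=\operatorname{diag}(T,T^{-1})$. The flow $a_T$ on $\til\Gamma\backslash\SL$ mixes at a rate which is a negative power of $T$ \cite{moore}. Apply this to bump functions on the $T^{-q}$-balls about $g_1$ and $g_2$, with $q$ small. We obtain $e\in\til\Gamma$, and $h_1,h_2$ within $T^{-q}$ of the identity, such that $g_1h_1a_T=eg_2h_2$. This $e$ has the required form.
\end{proof}

\subsection*{Good surfaces}
We use the reduced complex Fenchel--Nielsen coordinates of \cite[\S2]{km}. Each cuff $C$ of a pants decomposition has a complex half-length $\hl(C)$. A pair of pants has two \emph{feet} on $C$. These are the normal vectors pointing along the common perpendiculars to its other two cuffs, and they differ by $\hl(C)$. If $C$ is an interior cuff, the feet on its two sides differ by $s(C)+i\pi$.

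A representation of a compact oriented surface with a pants decomposition is \emph{$(R,\epsilon)$-good} if these coordinates are defined, $|\hl(C)-R/2|<\epsilon$ for all cuffs, and $|s(C)-1|<\epsilon/R$ for all interior cuffs. A good representation lies in a holomorphic family parametrized by the polydisk of such coordinates \cite[\S2.2]{km}. The center of the polydisk is a Fuchsian representation, which we call the \emph{perfect model}.

\begin{theorem}[Kahn--Markovic {\cite[Thm. 2.1]{km}}]\label{KM}
There are $\epsilon_0,R_0>0$ such that, for $R\ge R_0$, every $(R,\epsilon_0)$-good representation of a closed oriented surface is quasi-Fuchsian.
\end{theorem}

The resulting map from the polydisk to quasi-Fuchsian space is holomorphic, so it does not increase Kobayashi distance. This gives the following, with a universal constant $C$.

\begin{corollary}\label{qc}
Take two $(R,\epsilon_0/2)$-good members of such a family. If their half-lengths differ by at most $t$ and their coordinates $s$ differ by at most $t/R$, then they are conjugate by a $(1+Ct)$-quasiconformal homeomorphism of $\hat\C$.
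\end{corollary}

Let $\gamma\in\Gamma$ have complex length close to a large real number. Liu--Markovic lift its closed geodesic to $SO(M)$ by parallel transport of a frame, followed by one full rotation and a short closing path. In $\til\Gamma$ this \emph{canonical lift} is the lift of $\gamma$ whose trace has negative real part. Indeed, parallel transport gives the lift whose trace has positive real part, and a full rotation represents $-I$.

\begin{theorem}[Liu--Markovic \cite{lm}, Sun {\cite[Cor. 2.7]{sun}}]\label{LM}
Let $\epsilon$ be small depending on $M$, and $R$ large depending on $M$ and $\epsilon$. Let $L$ be a finite collection of oriented closed geodesics with complex lengths within $2\epsilon$ of $R$, each equipped with a unit normal vector. Suppose their canonical lifts sum to zero in $H_1(SO(M);\Z)$. Then $L$ is the boundary of a compact oriented $(R,\epsilon)$-good surface in $M$, having a foot within $\epsilon/R$ of each of the given vectors.
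\end{theorem}

\section{Caps}
\label{sec:caps}

We need a surface bounded by a given curve, which leaves that curve in a controlled direction along its entire length. A \emph{boundary line} of a surface is a boundary component of its universal cover. Given a representation, $A(\lambda)$ denotes the axis in $\Hyp^3$ of the image of the stabilizer of the boundary line $\lambda$.

\begin{proposition}\label{cap}
Given $\delta>0$, the following holds for all large $R$. Let $\gamma\in\Gamma$ have complex length within $R^{-2}$ of $R$, and suppose its canonical lift lies in $[\til\Gamma,\til\Gamma]$. Let $\nu$ be a unit normal vector to the axis of $\gamma$.

Then there are connected compact oriented surfaces $P$ of arbitrarily large genus, with one boundary component, and faithful convex-cocompact representations $\pi_1(P)\to\Gamma$ sending the boundary to $\gamma$, with the following property. Let $\lambda$ be the boundary line corresponding to $\gamma$, and let $\lambda'$ be any other boundary line. Then:
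\begin{enumerate}
\item The common perpendicular from $A(\lambda)$ to $A(\lambda')$ has length at least $1/\delta$.
\item After translation by a power of $\gamma$, this perpendicular starts within distance $R$ of $\nu$, and makes an angle at most $\delta$ with the parallel transport of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\epsilon$ small compared to $\delta$. We first construct $P$, by a covering trick like the one used in \cite{sun}.

Let $\nu'$ be the normal vector to the reversed geodesic $\bar\gamma$ such that feet at $\nu$ and $\nu'$ would be glued with $s=1$. Theorem \ref{LM} gives a good surface $P_0$ bounded by $\gamma$, with a foot near $\nu$. It also gives a good surface bounded by $\gamma\cup\bar\gamma$, with feet near $\nu$ and $\nu'$. Glue the two boundary components of the latter surface to each other. This gives a closed $(R,2\epsilon)$-good surface with a distinguished cuff.

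The dual graph of its pants decomposition has finite covers of arbitrarily large girth $g$. Take the induced cover of the surface, in which all pants lift homeomorphically. Cut it along one lift of the distinguished cuff, and attach $P_0$ to the copy of $\bar\gamma$. Let $P$ be the component containing the remaining boundary curve. It is $(R,2\epsilon)$-good, it has a foot within $\epsilon/R$ of $\nu$, and its genus tends to infinity with $g$.

Consider a geodesic arc from $\partial P$ to itself in the perfect model. Either it crosses at least $g-1$ pairs of pants, or it enters and leaves some pair of pants through the same cuff. In the second case its length is at least $R/2-O(1)$. So for $g$ large we have:
\begin{equation}\label{wide}
\text{in the perfect model, boundary lines are at least $R/4$ apart.}
\end{equation}

Let $P'$ be a mirror copy of $P$; it too satisfies \eqref{wide}. Consider three representations of the closed surface $P\cup P'$.
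\begin{itemize}
\item $\rho_2$ is the given representation on $P$. It has $s=1$ along $\partial P$, and has perfect coordinates on the interior cuffs of $P'$.
\item $\rho_1$ has the same half-length along $\partial P$ as $\rho_2$, and all its other coordinates are perfect.
\item $\rho_0$ is the perfect model.
\end{itemize}
By Theorem \ref{KM} all three are quasi-Fuchsian, so the representation of $P$ is faithful and convex-cocompact. By Corollary \ref{qc}, there is a $(1+O(R^{-2}))$-quasiconformal conjugacy $h_1$ from $\rho_0$ to $\rho_1$, and a $(1+O(\epsilon))$-quasiconformal conjugacy $h_2$ from $\rho_1$ to $\rho_2$.

Normalize $\rho_0$ so that $\lambda$ has endpoints $0,\infty$, the surface $\til P$ lies over the positive real axis, and the foot of $P$ corresponding to the one near $\nu$ is at height $1$. Normalize $h_1$ to fix $0,1,\infty$. Normalize $\rho_2$ to agree with $\rho_1$ on $\pi_1(P')$, which is possible because their coordinates there agree. Then $h_2$ fixes the limit set of $\rho_1(\pi_1(P'))$ pointwise.

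If a $K$-quasiconformal map $h$ fixes $0,1,\infty$, it moves points a distance at most $\log K$ in the hyperbolic metric of $\C\setminus\{0,1\}$ \cite[Chap. III]{ahlfors}. The density of this metric is at least a constant times $|z|^{-1}(1+|\log|z||)^{-1}$. Therefore
\begin{equation}\label{distortion}
|h(z)/z-1|\le C(K-1)(1+|\log|z||)
\end{equation}
whenever the right side is at most $1$.

Applied to $h_1$, this gives $h_1(z)/z=1+O(1/R)$ for $|\log|z||\le 3R$. Now let $z>0$ with $|\log z|\le 2R$. By \eqref{wide}, the limit set of $\rho_0(\pi_1(P'))$ contains a point $a$ with $z/2\le|a|\le2z$. Since $h_2$ fixes $0$, $\infty$ and $h_1(a)$, we may rescale and apply \eqref{distortion} to $h_2$. For $h=h_2h_1$ we obtain
\begin{equation}\label{close}
h(z)/z=1+O(\eta),\qquad \eta=\epsilon+1/R,\qquad e^{-2R}\le z\le e^{2R}.
\end{equation}

Let $z,z'>0$ be the endpoints of $\lambda'$ in the perfect model. After translating along $\lambda$ we may assume $|\log z|\le R/2$, and \eqref{wide} gives $z'/z=1+O(e^{-R/4})$. By \eqref{close}, the endpoints $h(z),h(z')$ of $A(\lambda')$ have ratio $1+O(\eta)$. So the common perpendicular from $A(\lambda)$ has length at least $\log(1/\eta)-O(1)$. It starts at height $|h(z)h(z')|^{1/2}$, in a direction within $O(\eta)$ of the positive real direction.

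Finally, apply \eqref{close} to the endpoints of the neighboring cuff that determines the chosen foot. This shows that the foot under $\rho_2$ is within $O(\eta)$ of the positive real direction at height $1$. Both assertions follow when $\eta$ is small enough.
\end{proof}

\section{A M\"obius band with a hidden coincidence}
\label{sec:band}

Fix a noncentral element $\til b\in[\til\Gamma,\til\Gamma]$, with image $b\in\Gamma$. Normalize so that $b(z)=e^\beta z$ with $\operatorname{Re}\beta>0$, and put
$$\til c=-\til b^{\,2}.$$
Let $b$ also act on the strip $\til B=\R\times[0,1]$, by $(u,\iota)\mapsto(u+\frac12,1-\iota)$. The quotient $B$ is a M\"obius band. We call $u$ the \emph{coordinate} of $(u,\iota)$.

A curve $J:\R\to\C^*$ with $J(u+1)=b^2J(u)$ determines a $b$-equivariant map on $\partial\til B$, by
$$\hat J(u,0)=J(u),\qquad \hat J(u,1)=bJ(u-\tfrac12).$$

\subsection*{The curve at infinity}

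\begin{lemma}\label{curve}
There are elements $\til g_1,\dots,\til g_n\in\til\Gamma$ whose images, together with $b$, generate $\Gamma$. There are also a piecewise circular $C^1$ immersion $J$ as above, a lift $v$ of $J$, and parameters $x_j,x_j',t_j,t_j'$ $(1\le j\le n)$ which are distinct modulo $1$, such that:
\begin{enumerate}
\item $v(u+1)=\til c\,v(u)$;
\item $\hat J$ is injective on $I\times\{0,1\}$ for every closed interval $I$ of length $k+5$;
\item $v(x_j)\in\R\,\til b\,v(x_j')$ and $v(t_j)\in\R\,\til g_jv(t_j')$ for each $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\R\times(\R/2\Z)$ with $\C^*$ by $(x,y)\mapsto\exp((2\beta+2\pi i)x-\pi iy)$. Then $b(x,y)=(x+\frac12,y+1)$. Let $\phi:\R\to[0,1]$ be smooth and $1$-periodic, with $\phi^{-1}(0)=[0,\frac14]+\Z$ and $\phi^{-1}(1)=[\frac12,\frac34]+\Z$. Set $H=k+10$ and
$$J(u)=(u+H\phi(u),\phi(u)).$$

This curve is embedded. If $\hat J(u,0)=\hat J(u',1)$, then $\{\phi(u),\phi(u'-\frac12)\}=\{0,1\}$, and hence $|u-u'|=H$. This proves (2). On the other hand, for $u\in[\frac12,\frac34]$ we have
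$$J(u)=bJ(u+H-\tfrac12).$$
Choose distinct $x_j\in(\frac12,\frac34)$ and put $x_j'=x_j+H-\frac12$. At these parameters the points and the tangent directions of $J$ and $bJ$ agree, which is the first half of (3).

The curve $J$ is equivariantly regularly homotopic to $u\mapsto e^{(2\beta+2\pi i)u}$. The latter has a lift which is a constant multiple of $(e^{(\beta+\pi i)u},e^{-(\beta+\pi i)u})$, and which therefore satisfies (1). So, after a positive rescaling, $J$ has a lift satisfying (1).

Next choose elements $g_j\notin\langle b\rangle$ which generate $\Gamma$ together with $b$. For generic $z_j\in\C^*$, the $2n$ points $z_j$ and $g_j^{-1}z_j$ have distinct images in the torus $\C^*/\langle b\rangle$. Choose a tangent direction at each $z_j$, and transport it by $g_j^{-1}$. Choose distinct parameters $t_j,t_j'\in(\frac14,\frac12)$.

There is a diffeomorphism of the torus, isotopic to the identity, which takes the images of $J(t_j)$ and $J(t_j')$, with their tangent directions, to the images of $z_j$ and $g_j^{-1}z_j$, with theirs. Lift it to $\C^*$ and apply it to $J$. This preserves what we have already arranged. After multiplying $g_j$ on both sides by suitable powers of $b$, the second half of (3) holds as well.

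Finally, choose a fine $1$-periodic set of parameters which includes all the special ones. Between consecutive parameters, replace $J$ by two tangent circular arcs, keeping the positions and tangent directions at the endpoints. Do this equivariantly. The result can be parametrized to be $C^1$-close to $J$. Conditions (1) and (2) persist under small $C^1$ perturbations, and (3) is unchanged.
\end{proof}

\subsection*{The surface $\Sigma$}
Choose a finite set of points on $\partial B=\R/\Z$, which we call \emph{slots}. It should contain the break points of $J$ and all the parameters $x_j,x_j',t_j,t_j'$, and consecutive slots should be at most $\frac12$ apart. The arcs between consecutive slots are called \emph{corners}. The coordinate of a corner of $\til B$ is that of its midpoint.

Pair $x_j$ with $t_j$ and $x_j'$ with $t_j'$. Pair the other slots arbitrarily, adding one if necessary. Attach a band to $B$ along each pair, in such a way that the union $\Sigma^+$ of the bands with a collar of $\partial B$ is orientable. A further band joining two different boundary components merges them. So, after adding more slots and bands, we obtain a surface
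$$\Sigma=B\cup(\text{$m$ bands})$$
with exactly one boundary component $\gamma$. The orientable surface $\Sigma^+$ has two boundary components and Euler characteristic $-m$, so $m$ is even. These data are now fixed.

Number the slots on $\R\times\{0\}$ in order by $i\in\Z$, and let $v_i$ be the value of $v$ at slot $i$. Then $v_{i+2m}=\til cv_i$ and $\det(v_i,v_{i+1})>0$. The image under $J$ of the open corner $(i,i+1)$ is $\alpha(v_i,v_{i+1})$.

Let $T$ be large. To a band joining slot $i$ to slot $l$ we assign an element
\begin{equation}\label{edge}
e_{il}=T\bigl(\sigma_{il}\,v_i\otimes v_l+O(T^{-q})\bigr)\in\til\Gamma,
\end{equation}
where $\sigma_{il}$ is a nonzero real number independent of $T$. For every band other than those joining $x_j'$ to $t_j'$, we use Lemma \ref{connect}. Let $p_j$ be the element so assigned to the band from $x_j$ to $t_j$. To the band from $x'_j$ to $t'_j$ we then assign
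\begin{equation}\label{hidden}
r_j=\til b^{-1}p_j\til g_j .
\end{equation}
By Lemma \ref{curve}(3), this also has the form \eqref{edge}.

Extend the notation by $e_{i+2m,l}=\til ce_{il}$, $e_{i,l+2m}=e_{il}\til c^{-1}$ and $e_{li}=e_{il}^{-1}$. Then \eqref{edge} continues to hold, and $\sigma_{li}=-\sigma_{il}$.

These elements and $b$ define a representation $\rho_T:\pi_1(\Sigma)\to\Gamma$. The surface $\til\Sigma$ is a tree of copies of $\til B$, which we call \emph{strips}, joined by bands. The band at slot $i$ of $\til B$ leads to slot $l$ of the strip corresponding to $e_{il}$. By \eqref{hidden},
\begin{equation}\label{onto}
\rho_T\ \text{is surjective.}
\end{equation}

\subsection*{The boundary curve}
We also write $\gamma$ for the image of $\partial\Sigma$ under $\rho_T$. In the rest of this section, $o(1)$ refers to $T\to\infty$.

\begin{lemma}\label{boundary}
There is a real number $R=4m\log T+O(1)$ such that, for large $T$:
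\begin{enumerate}
\item The complex length of $\gamma$ is within $R^{-2}$ of $R$, and its canonical lift lies in $[\til\Gamma,\til\Gamma]$.
\item To each corner $Q$ on a boundary line $\lambda$ one can equivariantly assign a circular arc $\alpha_Q$ joining the endpoints of $A(\lambda)$. If $Q$ is a fixed corner of $\til B$, then $\alpha_Q$ converges to $\hat J(Q)$. The arcs of consecutive corners of $\lambda$ meet at an angle $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the boundary line through the corner $(0,1)$ for one period. It crosses each band once in each direction, and we obtain the lift
$$\til\gamma=E_1\cdots E_{2m},\qquad E_j=e_{i_jl_j},\qquad i_{j+1}=l_j+1,\quad i_1=1,\quad l_{2m}=0.$$
By \eqref{edge} its trace is $T^{2m}(\sigma+O(T^{-q}))$, where
$$\sigma=\prod_j\sigma_{i_jl_j}\prod_j\det(v_{l_j},v_{l_j+1}).$$
The sign of $\sigma$ is $(-1)^m$, so $\sigma>0$. Define $R$ by $e^{R/2}=\sigma T^{2m}$. The complex length of $\gamma$ is then $R+O(T^{-q})$, and its canonical lift is $-\til\gamma$.

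The elements $\til c$ and $e_{il}$ define a homomorphism $\pi_1(\Sigma^+)\to\til\Gamma$. The two boundary curves of $\Sigma^+$ are homologous up to sign, so $\til\gamma=\til c^{\pm1}$ modulo commutators. Thus $-\til\gamma=\til b^{\pm2}$ modulo commutators, and (1) follows from the choice of $\til b$.

Now let $\til\gamma_j=E_{j+1}\cdots E_{2m}E_1\cdots E_j$, with indices taken cyclically. It corresponds to the boundary line through the corner $(l_j,l_j+1)$. Up to an error $O(T^{-q})$, the matrix $T^{-2m}\til\gamma_j$ is a fixed nonzero multiple of $v_{l_j+1}\otimes v_{l_j}$. So $\til\gamma_j$ has eigenvectors
$$w_j^-=v_{l_j}+o(1),\qquad w_j^+=v_{l_j+1}+o(1).$$
Assign the arc $\alpha(w_j^-,w_j^+)$ to this corner, and extend equivariantly.

The matrix $E_{j+1}$ conjugates $\til\gamma_{j+1}$ to $\til\gamma_j$, so $E_{j+1}w^\pm_{j+1}=\mu^\pm w_j^\pm$ for some scalars $\mu^\pm$. By \eqref{edge}, $\mu^+/T$ tends to a nonzero real number. Comparing determinants shows that $\mu^+\mu^-$ tends to a positive number. Hence the argument of $\mu^+/\mu^-$ tends to $0$. Up to sign, this is the angle between the arcs of two consecutive corners.
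\end{proof}

\subsection*{Paths that do not wind}
Collapse each strip of $\til\Sigma$ to its core line, preserving coordinates, and collapse each band to an edge. The result is a tree $Y$, whose edges coming from bands we call \emph{long}. Each boundary line $\lambda$ gives a line $\bar\lambda$ in $Y$.

Define an equivariant map $F:Y\to\Hyp^3$ by sending the core of $\til B$ linearly to the axis of $b$, independently of $T$, and sending long edges to geodesic segments. Give $Y$ the induced length metric. A reduced path in $Y$ is \emph{tame} if each of its subsegments in a core line has coordinate length at most $k+2$. The lines $\bar\lambda$ are tame.

\begin{lemma}\label{tame}
For large $T$, the map $F$ sends tame paths to quasigeodesics, with constants independent of $T$.
\end{lemma}

\begin{proof}
By \eqref{edge}, the image of the long edge at a slot $x$ of $\til B$ converges to the ray toward $\hat J(x)$. Up to the group action, there are finitely many ways in which two long edges can follow one another in a tame path. By Lemma \ref{curve}(2), in each of them the two limiting rays have distinct endpoints. Since the lengths of the long edges tend to infinity, the local-to-global principle applies.
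\end{proof}

In particular $F(\bar\lambda)$ is uniformly close to $A(\lambda)$. For $y\in A(\lambda)$, let $Q$ be a corner of $\lambda$ whose midpoint has image nearest to $y$, chosen equivariantly. Let $n_\lambda(y)$ be the unit normal to $A(\lambda)$ at $y$ which points toward $\alpha_Q$. A period of $\lambda$ contains only $2m$ corners, so Lemma \ref{boundary}(2) gives:
\begin{equation}\label{parallel}
\text{along any two periods of $A(\lambda)$, $n_\lambda$ is within $o(1)$ of a parallel field.}
\end{equation}

The \emph{position} of a boundary line $\lambda$ relative to a strip is defined as follows. If $\lambda$ contains a corner of the strip, it is that corner. Otherwise it is the slot whose band separates the strip from $\lambda$. Two distinct boundary lines form a \emph{tame pair} if, relative to every strip, the coordinates of their positions differ by at most $k+1$. In that case the path in $Y$ from any point of one to any point of the other is tame.

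\begin{lemma}\label{separate}
There are $\delta_0,\kappa>0$ such that the following holds for all large $T$. Let $\lambda,\lambda'$ be a tame pair, and let $y\in A(\lambda)$ and $y'\in A(\lambda')$. Let $r,r'$ be rays from $y,y'$ making angles at most $\delta_0$ with $n_\lambda(y)$ and $n_{\lambda'}(y')$. Then $r\cup[y,y']\cup r'$ is a $(1,\kappa)$-quasigeodesic.
\end{lemma}

\begin{proof}
Consider any sequence of such configurations in which $T\to\infty$ and the angles tend to $0$. It suffices to show that the quasigeodesic constants are bounded along a subsequence. By symmetry, it is enough to prove the following two statements.
\begin{itemize}
\item[(a)] If $d(y,y')$ is bounded then, after moving $y$ into a compact set, the endpoints of $r$ and $r'$ have distinct limits.
\item[(b)] If $d(y,y')\to\infty$, then the angle at $y$ between $r$ and $[y,y']$ is bounded below.
\end{itemize}
Choose $\bar y\in\bar\lambda$ and $\bar y'\in\bar\lambda'$ whose images are uniformly close to $y$ and $y'$. By Lemma \ref{tame}, $d(y,y')$ is bounded exactly when $d(\bar y,\bar y')$ is. There are two cases.

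Suppose first that $\bar y$ stays a bounded distance from a core line. Using the group action, we may assume this is the core of $\til B$, and that $\lambda$ contains a fixed corner $Q$ of $\til B$. Then $y$ converges, and the endpoint of $r$ converges to an interior point of $\hat J(Q)$.

In situation (a), $\lambda'$ contains another corner $Q'$ of $\til B$, with coordinate within $k+1$ of that of $Q$. The endpoint of $r'$ converges to an interior point of $\hat J(Q')$. In situation (b), the path from $\bar y$ to $\bar y'$ leaves along the long edge at a slot $x$ with coordinate within $k+2$ of that of $Q$, and $y'\to\hat J(x)$. In both situations Lemma \ref{curve}(2) shows that the limit differs from the limit of the endpoint of $r$, as required.

Suppose instead that $\bar y$ lies on a long edge, and that its distance from both ends tends to infinity. We may assume the edge is attached at a fixed slot $x$ of $\til B$. Use upper half-space coordinates in which $\hat J(x)=\infty$. Since $J$ is $C^1$, the images of the two corners adjacent to $x$ are Euclidean rays pointing in opposite directions.

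Exactly two boundary lines run along our band, namely $\lambda$ and one other, $\lambda''$. Each of their axes has one endpoint converging in $\C$. The modulus of the other endpoint is much larger than the height $t$ of $y$, and $t\to\infty$. Rescale by $1/t$. Then both axes converge to the vertical geodesic over $0$.

Before rescaling, the arcs $\alpha_Q$ of the two corners converge to the two rays above, so their tangent directions at the bounded endpoints converge. After rescaling, their radii still tend to infinity. They therefore converge to opposite rays from $0$. So, by Lemma \ref{boundary}(2), $n_\lambda$ and $n_{\lambda''}$ converge to opposite parallel normal fields.

In situation (a) we must have $\lambda'=\lambda''$, and the endpoints of $r,r'$ converge to points on these opposite rays. In situation (b), $y'$ converges to $0$ or $\infty$, and the angle tends to $\pi/2$.
\end{proof}

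\section{Stability of the closed surface}
\label{sec:proof}

We make the remaining choices in the following order. Take $\delta_0$ and $\kappa$ from Lemma \ref{separate}. Choose $\delta<\delta_0/2$ so small that every path whose subpaths of length at most $1/\delta$ are $(1,\kappa)$-quasigeodesics is a quasigeodesic, with uniform constants. Then fix $T$ so large that the results of Section \ref{sec:band} hold, that Proposition \ref{cap} applies with this $\delta$, and that the error in \eqref{parallel} is less than $\delta_0/4$.

By Lemma \ref{boundary}(1), we may apply Proposition \ref{cap} to $\gamma$, with $\nu$ a value of $n_\lambda$. Let $P$ be one of the resulting caps, and put
$$N=\Sigma\cup_\gamma P .$$
This is a closed non-orientable surface, and its genus can be made arbitrarily large. The representations of the two pieces combine to give $\rho:\pi_1(N)\to\Gamma$, which is surjective by \eqref{onto}. We must show that $\rho$ is $k$-stable.

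Give $N$ a hyperbolic metric in which $\gamma$ is geodesic. Then $\til N$ is a tree of convex copies of $\til\Sigma$ and $\til P$, meeting along the lifts of $\gamma$. Positions extend to the circle at infinity, as follows. Fix a strip in a copy $\Sigma'$ of $\til\Sigma$. An ideal point lying beyond a boundary line of $\Sigma'$ has the position of that line. An end of $\Sigma'$, other than an end of the strip or of a boundary line, has as its position the slot whose band leads to it. By planarity, distinct positions occur around the circle in the same order as they do around the strip.

The next lemma is where non-orientability is used. It plays the role that the blocking property plays in \cite{minsky}.

\begin{lemma}\label{winding}
Let $\ell$ be a lift of a closed geodesic with at most $k$ self-intersections, other than $\gamma$ and the geodesic homotopic to the core of $B$. Relative to any strip, the coordinates of the positions of the two ends of $\ell$ differ by at most $k+1$.
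\end{lemma}

\begin{proof}
Let the coordinates be $u$ and $u+D$, with $D>0$. Let $a\in\pi_1(N)$ generate the stabilizer of the strip, so that $a^j$ adds $j/2$ to coordinates and exchanges the two sides when $j$ is odd.

If the two positions are on the same side of the strip, the ends of $\ell$ and $a^j\ell$ are linked for every even $j$ with $0<|j|<2D$. If they are on opposite sides, the ends are linked for every odd $j$ with $|j|<2D$. In either case there are at least $2(D-1)$ such $j$.

Let $w$ generate the stabilizer of $\ell$. The subgroup $\langle w,a\rangle$ is nonabelian. It has infinite index, since every finite-index subgroup of $\pi_1(N)$ has rank at least $3$. So it is freely generated by $w$ and $a$, and the double cosets $\langle w\rangle a^j\langle w\rangle$ are distinct. The number of double cosets $\langle w\rangle g\langle w\rangle$ for which $g\ell$ crosses $\ell$ is twice the number of self-intersections. Hence $2(D-1)\le 2k$.
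\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an equivariant Lipschitz map $f:\til N\to\Hyp^3$ which sends each lift $\lambda$ of $\gamma$ linearly onto $A(\lambda)$. From now on, ``uniform'' constants may depend on $N$ and $f$, but not on the geodesic being considered.

On each copy of $\til P$, the map $f$ is a quasi-isometric embedding. On $\til\Sigma$, it is a bounded distance from the composition of $F$ with an equivariant quasi-isometry $\til\Sigma\to Y$. So by Lemma \ref{tame}, $f$ sends to uniform quasigeodesics both the geodesic segments joining the two lines of a tame pair, and the geodesics of $\til\Sigma$ corresponding to tame lines in $Y$.

Let $\ell$ be a lift of a closed geodesic with at most $k$ self-intersections. Suppose first that $\ell$ crosses no lift of $\gamma$. Then it lies in a copy of $\til P$, or it corresponds to a core line of $Y$, or by Lemma \ref{winding} it corresponds to a tame line. In each case $f|_\ell$ is a uniform quasigeodesic.

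Otherwise $\ell$ crosses a bi-infinite sequence of lifts $\lambda_i$ of $\gamma$. Number them so that $\lambda_{2j-1}$ and $\lambda_{2j}$ bound a common copy of $\til P$, while $\lambda_{2j}$ and $\lambda_{2j+1}$ bound a common copy of $\til\Sigma$. By Lemma \ref{winding}, $\lambda_{2j},\lambda_{2j+1}$ is a tame pair.

Let $[y_{2j-1},y_{2j}]$ be the common perpendicular of $A(\lambda_{2j-1})$ and $A(\lambda_{2j})$. By Proposition \ref{cap} and \eqref{parallel}, it has length at least $1/\delta$, and at each endpoint $y_i$ it leaves the axis at an angle at most $\delta_0$ from $n_{\lambda_i}(y_i)$. Lemma \ref{separate} now shows that each path
$$[y_{2j-1},y_{2j}]\cup[y_{2j},y_{2j+1}]\cup[y_{2j+1},y_{2j+2}]$$
is a $(1,\kappa)$-quasigeodesic. Every subpath of length at most $1/\delta$ of the broken geodesic through the points $y_i$ lies in one of these paths. By the choice of $\delta$, that broken geodesic is a uniform quasigeodesic.

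Let $\hat y_i\in\lambda_i$ be the point with $f(\hat y_i)=y_i$, and let $\omega$ be the broken geodesic in $\til N$ through the points $\hat y_i$. Each segment of $\omega$ either lies in a copy of $\til P$ or joins a tame pair. So $f$ maps it to a uniform quasigeodesic from $y_i$ to $y_{i+1}$. Every other segment $[y_i,y_{i+1}]$ has length at least $1/\delta$, so the additive errors in these estimates are absorbed. It follows that $f\circ\omega$, parametrized by arclength on $\omega$, is a uniform quasigeodesic.

Since $f$ is Lipschitz, $\omega$ is itself a uniform quasigeodesic in $\til N$. It meets all the lines $\lambda_i$ in order, so it has the same endpoints as $\ell$, and therefore uniformly fellow-travels $\ell$. Thus $f|_\ell$ is a uniform quasigeodesic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loops}]
Since $M$ is aspherical, $\rho$ is induced by a map $N\to M$. This map is one-sided, because $M$ is orientable and $N$ is not. The groups $\pi_1(N)$ and $\Gamma$ have different cohomological dimensions, so the surjection $\rho$ is not injective. An essential loop with at most $k$ self-intersections is homotopic to a power of a closed geodesic with at most $k$ self-intersections. By $k$-stability its image is loxodromic.
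\end{proof}

\section{Further remarks and questions}
\label{sec:questions}

\subsection*{Orientable surfaces}
If the M\"obius band is replaced by an annulus, the opposite-sides case of Lemma \ref{winding} fails: Dehn twisting produces simple curves that cross the annulus with any prescribed amount of winding. The coincidence \eqref{hidden} is then no longer hidden from simple curves. So our method gives no counterexample to the Simple Loop Conjecture as usually stated. Nor does it decide whether a simple-stable representation of a closed orientable surface group into $\PSL$ must be quasi-Fuchsian. For some larger rank one groups the analogous question has a negative answer; see Remfort-Aurat \cite{remfort} and Minsky--Wang \cite{minsky-wang}.

Theorem \ref{main} does constrain possible approaches. A positive answer for $\PSL$, or a proof of any version of the Simple Loop Conjecture that allows a bounded number of self-intersections, must make real use of two-sidedness. Hyperbolicity of the target and surjectivity on $\pi_1$ are not enough.

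\subsection*{Other lattices and other genera}
We used cocompactness and the absence of torsion through Theorem \ref{LM}, and that theorem gives no control on the genus of the cap.

\begin{question}
Is every lattice in $\PSL$ the image of a simple-stable representation of the closed non-orientable surface of genus $g$, for every sufficiently large $g$?
\end{question}

\subsection*{The domain of discontinuity}
By \cite{lee}, each representation in Theorem \ref{main} has a neighborhood of simple-stable characters, on whose orbit the mapping class group acts properly discontinuously. Our construction gives no information about how this neighborhood is situated with respect to the faithful representations.

\begin{question}
Do these characters lie in the component of the simple-stable set that contains the convex-cocompact representations?
\end{question}

\begin{thebibliography}{99}

\bibitem{ahlfors} L. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.

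\bibitem{bredon-wood} G. Bredon and J. Wood, \emph{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{bh} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{cooper-manning} D. Cooper and J. Manning, \emph{Non-faithful representations of surface groups into $SL(2,\C)$ which kill no simple closed curve}, Geom. Dedicata \textbf{177} (2015).

\bibitem{gabai} D. Gabai, \emph{The simple loop conjecture}, J. Differential Geom. \textbf{21} (1985), 143--149.

\bibitem{hass} J. Hass, \emph{Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture for Seifert fibered spaces}, Proc. Amer. Math. Soc. \textbf{99} (1987), 383--388.

\bibitem{km} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012), 1127--1190.

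\bibitem{klo} I. Kim, C. Lecuire and K. Ohshika, \emph{Primitive stable closed hyperbolic 3-manifolds}, arXiv:1309.6142.

\bibitem{lee} M. Lee, \emph{Dynamics on the $PSL(2,\C)$-character variety of a twisted $I$-bundle}, Groups Geom. Dyn. \textbf{9} (2015), 187--201.

\bibitem{liu} Y. Liu, \emph{Immersing quasi-Fuchsian surfaces of odd Euler characteristic in closed hyperbolic 3-manifolds}, arXiv:1603.07069.

\bibitem{lm} Y. Liu and V. Markovic, \emph{Homology of curves and surfaces in closed hyperbolic 3-manifolds}, Duke Math. J. \textbf{164} (2015); arXiv:1309.7418.

\bibitem{louder} L. Louder, \emph{Simple loop conjecture for limit groups}, Israel J. Math. \textbf{199} (2014).

\bibitem{mann} K. Mann, \emph{A counterexample to the simple loop conjecture for $PSL(2,\R)$}, Pacific J. Math. \textbf{269} (2014).

\bibitem{minsky} Y. Minsky, \emph{On dynamics of $Out(F_n)$ on $PSL_2(\C)$ characters}, Israel J. Math. \textbf{193} (2013), 47--70; arXiv:0906.3491.

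\bibitem{minsky-moriah} Y. Minsky and Y. Moriah, \emph{Discrete primitive-stable representations with large rank surplus}, Geom. Topol. \textbf{17} (2013), 2223--2261.

\bibitem{minsky-wang} Y. Minsky and T. Wang, \emph{Ending currents of hyperbolic group actions}, arXiv:2610.18887.

\bibitem{moore} C. Moore, \emph{Exponential decay of correlation coefficients for geodesic flows}, in Group representations, ergodic theory, operator algebras, and mathematical physics, Springer, 1987, 163--181.

\bibitem{remfort} U. Remfort-Aurat, \emph{Simple-stable representations of surface groups in $PU(2,1)$}, arXiv:2605.28891.

\bibitem{rubinstein} J. H. Rubinstein, \emph{One-sided Heegaard splittings of 3-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

\bibitem{rubinstein-wang} J. H. Rubinstein and S. Wang, \emph{$\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. \textbf{73} (1998), 499--515.

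\bibitem{sun} H. Sun, \emph{Virtual domination of 3-manifolds}, Geom. Topol. \textbf{19} (2015); numbering as in arXiv:1401.7049.

\end{thebibliography}

\end{document}
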